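\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Lelong numbers not attained by algebraic cycles]{Upper level sets of Lelong numbers that are not attained by algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lelong numbers of a positive closed current on $\mathbb P^n$ need not be limits of normalized multiplicities of effective cycles. For all $p\geq3$ and all large $n-p$, we construct a strongly positive closed current of bidimension $(p,p)$ and unit mass whose Lelong numbers on a finite set exceed, by a definite amount, what $p$-cycles can achieve. The proof uses a general theorem that transfers multiplicity problems from normal projective varieties to projective spaces.
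\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a positive closed current of bidimension $(p,p)$ on $\mathbb P^n$. Write $\|T\|$ for its Fubini--Study mass and $\nu(T,x)$ for its Lelong numbers, and put
$$E_\alpha(T)=\{x:\,\nu(T,x)\geq\alpha\}\,,\qquad E^+_\alpha(T)=\{x:\,\nu(T,x)>\alpha\}\,.$$
Siu's theorem \cite{Siu} says that $E_\alpha(T)$ is algebraic for $\alpha>0$. The basic example is the current $[C]$ of an effective $p$-cycle, with mass $\deg C$ and Lelong numbers $\mult_xC$.

Which configurations of points can lie in these sets when $\|T\|=1$? Building on \cite{C06}, Coman and Truong \cite{CT} showed that $E^+_{(p+1)/(p+2)}(T)$ spans at most a $p$-plane, and they described the level sets at two lower thresholds. Further results are in \cite{He,KY}. The currents that prove sharpness in \cite{CT} are normalized cycles. For $p=n-1$ this is no accident: by Demailly's approximation theorem \cite{D92}, the Lelong numbers of $T$ are limits of normalized multiplicities of hypersurfaces. The question then becomes algebraic, and results such as the proof of the conjectures of Chudnovsky and Demailly by H\`a and Sivakumar \cite{HS} apply to currents. A duality argument gives the same reduction for $p=1$.

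We show that there is no such reduction in general. For algebraic sets $Z\subset W\subset\mathbb P^n$ define
$$\sigma_p(Z,W)=\inf_C\,\frac{\deg C}{\min_{x\in Z}\mult_xC}\,,\qquad \tau_p(Z,W)=\inf_T\,\frac{\|T\|}{\inf_{x\in Z}\nu(T,x)}\,.$$
Here $C$ runs over the effective $p$-cycles on $W$, and $T$ over the strongly positive closed currents of bidimension $(p,p)$ supported on $W$, with nonzero denominators. We omit $W$ when $W=\mathbb P^n$. Clearly $\tau_p\leq\sigma_p$. For finite $Z$, the number $\sigma_{n-1}(Z)$ is the Waldschmidt constant of $Z$.

\begin{Theorem}\label{T:main}
There is an integer $q_0$ such that, whenever $p\geq3$ and $n\geq p+q_0$, some finite set $Z\subset\mathbb P^n$ satisfies $\tau_p(Z)<\sigma_p(Z)$. In other words, there are $\alpha>\beta>0$ and a strongly positive closed current $T$ of bidimension $(p,p)$ with $\|T\|=1$ such that
$$Z\subset E_\alpha(T)\,,\qquad Z\not\subset E^+_\beta\big([C]/\deg C\big)$$
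for every nonzero effective $p$-cycle $C$ on $\mathbb P^n$.
\end{Theorem}

Thus the sharp threshold for a geometric property of upper level sets cannot always be found by testing cycles. The closest earlier result is due to Babaee and Huh \cite{BH}, and was extended in \cite{AB}. Answering a question of Demailly \cite{D82}, they found a strongly positive closed current on a toric fourfold that is not a weak limit of positive combinations of subvarieties. That leaves open whether cycles converging to some other current could have the right multiplicities. In Theorem \ref{T:main} no convergence is asked of the cycles, and only finitely many numbers are to be matched. The theorem can also be read as a statement about the cones studied in \cite{CLO}.

\begin{Corollary}\label{C:blowup}
For $p\geq3$ and $n\geq p+q_0$, some blow-up of $\mathbb P^n$ at finitely many distinct points carries an integral class that contains a strongly positive closed current of bidimension $(p,p)$ and is not pseudoeffective.
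\end{Corollary}

The proof has two independent parts. We first produce the gap on a singular variety.

\begin{Theorem}\label{T:example}
There are a normal projective variety $W\subset\mathbb P^N$ and a union $\Lambda\subset W$ of two surfaces such that $\tau_3(\Lambda,W)<\sigma_3(\Lambda,W)$.
\end{Theorem}

This alone says nothing about $\mathbb P^N$, where much cheaper cycles are available. The second part removes that difficulty, for any normal variety.

\begin{Theorem}\label{T:transfer}
Let $W\subset\mathbb P^N$ be a normal projective variety, let $1\leq p\leq\dim W$, and let $\Lambda\subset W$ be an algebraic set of pure dimension $p-1$. There are a projective variety $W'\subset\mathbb P^n$, integers $d,e\geq1$, and a finite surjective morphism $\pi:W'\to W$ with the following properties.

(i) $\pi^*\mathcal O(d)\cong\mathcal O(e)$, and $\pi$ is \'etale over a Zariski open set $U$ that meets every component of $\Lambda$.

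(ii) The closure $\Lambda'$ of $\pi^{-1}(\Lambda\cap U)$ satisfies
$$\sigma_p(\Lambda',\mathbb P^n)=(\deg\pi)\,(d/e)^p\,\sigma_p(\Lambda,W)\,.$$
\end{Theorem}

Theorem \ref{T:example} is proved in Section \ref{S:example}. As in \cite{BH}, the property of cycles that currents lack comes from the Hodge index theorem. We apply it on an abelian fourfold, in the setting of \cite{DELV}, and the resulting Hermitian form is the flip operator familiar from the separability criterion of Peres \cite{Pe}. The main task is to turn this inequality into one between a degree and multiplicities. For this we use a polarized variety with a $\mathbb C^*$-action, of the kind described in \cite{IS}, written in the coordinates of expanded degenerations \cite{Li}.

Theorem \ref{T:transfer} is proved in Section \ref{S:transfer}. It combines Mumford's equations by quadrics of rank at most four \cite{Mu} with the root extraction of Bloch and Gieseker \cite{BG}. The new point is that roots can be extracted indefinitely while the equations remain quadratic. Section \ref{S:main} contains the proofs of Theorem \ref{T:main} and Corollary \ref{C:blowup}. The value of $q_0$ that we obtain is very large, and we do not settle the case $p=2$ or the case of small codimension $n-p\geq2$.

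\section{Proof of Theorem \ref{T:example}}\label{S:example}

\subsection{An inequality for surfaces}

Let $J_1,J_2$ be non-isogenous elliptic curves, each a quotient of $\mathbb C$ by a lattice of rational covolume, and let $A=J_1^2\times J_2^2$. Its tangent space is $V_1\oplus V_2$, with coordinates $z_1,z_2$ on $V_1$ and $w_1,w_2$ on $V_2$. The corresponding bases are $e_1,e_2$ and $e_1',e_2'$.

For a linear form $\lambda$ we put $|\lambda|^2=\frac i2\,d\lambda\wedge d\bar\lambda$. This form has rational class if $\lambda$ is a rational combination of $z_1,z_2$, or of $w_1,w_2$. We identify constant real $(2,2)$-forms with Hermitian forms on
\begin{equation}\label{e:blocks}
{\textstyle\bigwedge^2}(V_1\oplus V_2)={\textstyle\bigwedge^2}V_1\,\oplus\,(V_1\otimes V_2)\,\oplus\,{\textstyle\bigwedge^2}V_2\,,
\end{equation}
so that $|\lambda\mu|^2:=|\lambda|^2\wedge|\mu|^2$ corresponds to $\xi\mapsto|(\lambda\wedge\mu)(\xi)|^2$. A positive semidefinite form has nonnegative integral over every surface.

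\begin{Lemma}\label{L:hodge}
Let $\lambda_1,\lambda_2\in V_1^*$ and $\mu_1,\mu_2\in V_2^*$, and set
$$Q(\xi)=\sum_{j,k=1}^2(\lambda_j\wedge\mu_k)(\xi)\;\overline{(\lambda_k\wedge\mu_j)(\xi)}\,.$$
Then $\int_SQ\geq0$ for every irreducible surface $S\subset A$.
\end{Lemma}

\begin{proof}
Let $b=\frac i2\sum_jd\lambda_j\wedge d\bar\mu_j$. Expanding the product gives $Q=-b\wedge\bar b$.

Every curve $\Gamma\subset A$ satisfies $\int_\Gamma dz_j\wedge d\bar w_k=0$. Otherwise the two coordinate maps on the normalization of $\Gamma$ would induce a nonzero morphism of Hodge structures $H^1(J_1)\to H^1(J_2)$, hence an isogeny. Applying this to a hyperplane section of $S$, we find that the real $(1,1)$-forms $\operatorname{Re}b$ and $\operatorname{Im}b$ are orthogonal on $S$ to an ample class. The Hodge index theorem on a resolution of $S$ now gives
$$\int_Sb\wedge\bar b=\int_S(\operatorname{Re}b)^2+\int_S(\operatorname{Im}b)^2\leq0\,.\qedhere$$
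\end{proof}

\subsection{A path of polarizations}

Let $0\leq\varepsilon,\delta<1$, and put $(m_0,m_1,m_2,m_3)=(-1,-\varepsilon,\varepsilon,1)$. For $j=1,2$ and $-1\leq m\leq1$ let
$$G_j(m)=\tfrac12\,\big(1-mm_j-|m-m_j|\big)\,.$$
This function vanishes at $\pm1$, is positive in between, and is affine except at $m_j$, where its slope drops by $1$. Define
\begin{gather*}
u_1=w_2-\varepsilon w_1\,,\qquad u_2=w_2+\varepsilon w_1\,,\qquad \Delta_j=|z_1|^2+|u_j|^2\,,\\
\theta_-=|z_2|^2+\delta|z_1|^2\,,\qquad\theta_+=|w_1|^2+\delta|z_1+\varepsilon z_2|^2\,,\\
\theta(m)=\tfrac{1-m}2\,\theta_-+\tfrac{1+m}2\,\theta_++G_1(m)\Delta_1+G_2(m)\Delta_2\,.
\end{gather*}
The form $\theta(m)$ is K\"ahler for $|m|<1$. We also need the $(2,2)$-forms
\begin{gather*}
\Phi_i=\int_{m_{i-1}}^{m_i}\theta(m)^2\,dm\,,\qquad\Phi=\Phi_1+\Phi_2+\Phi_3\,,\\
K_-=|z_1z_2|^2\,,\qquad K_+=|(z_1+\varepsilon z_2)w_1|^2\,.
\end{gather*}
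Later $\Phi$ will compute degrees and $K_\pm$ will compute multiplicities.

\begin{Lemma}\label{L:path}
There are rational numbers $\varepsilon,\delta\in(0,1)$, real numbers $y_-,y_+>0$ and an isomorphism $\varphi:V_1\to V_2$, all independent of the lattices, such that the following hold for $\Psi=\Phi-y_-K_--y_+K_+$.

(i) $\int_S\Psi\geq0$ for every irreducible surface $S\subset A$.

(ii) For $j=1,2$ the forms
\begin{gather*}
\sum_{i\leq j}\Phi_i-y_-K_-+\tfrac12\big(|z_1|^2-|u_j|^2\big)\wedge|z_2|^2\,,\\
\sum_{i>j}\Phi_i-y_+K_++\tfrac12\big(|z_1|^2-|u_j|^2\big)\wedge|w_1|^2
\end{gather*}
are positive definite.

(iii) If $\xi_t=(e_1+t\varphi e_1)\wedge(e_2+t\varphi e_2)$, then $K_-(\xi_t)=1$ and $K_+(\xi_t)=t^2$, and $\Psi(\xi_t)<0$ for all small $t>0$.
\end{Lemma}

\begin{proof}
Suppose first that $\varepsilon=\delta=0$. Then $\Phi_2=0$, and on $[-1,0]$
$$\theta(m)=\tfrac{1-m}2|z_2|^2+\tfrac{1+m}2|w_1|^2+(1+m)\big(|z_1|^2+|w_2|^2\big)\,.$$
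Therefore
$$\Phi_1=\tfrac23\big(|z_1z_2|^2+|z_2w_2|^2+|z_1w_2|^2\big)+\tfrac13\big(|z_1w_1|^2+|w_1w_2|^2+|z_2w_1|^2\big)\,,$$
and $\Phi_3$ is obtained by exchanging $z_2$ and $w_1$. If $y_\pm=1$, the first form in $(ii)$ is diagonal, with coefficients $\frac16,\frac16,\frac23,\frac13,\frac13,\frac13$ in the order just used. The second form is symmetric to it. By continuity, $(ii)$ holds whenever $\varepsilon$, $\delta$ and $|y_\pm-1|$ are small enough.

For all parameters we have $\theta(m)=\theta'(m)+\theta''(m)$, with $\theta'$ a form on $V_1$ and $\theta''$ a form on $V_2$. So $\Phi$ is block diagonal with respect to \eqref{e:blocks}. Its middle block is the positive definite form
$$M=2\int_{-1}^1\theta'(m)\otimes\theta''(m)\,dm\,.$$
Put $y_-=\Phi(e_1\wedge e_2)$ and $\ell=(z_1+\varepsilon z_2)\otimes w_1$, so that $K_+$ is the Hermitian form $|\ell(\cdot)|^2$. Let $v\in V_1\otimes V_2$ minimize $M$ on the hyperplane $\ell=1$, and put $y_0=M(v)$. Then $M-y_0K_+$ is positive semidefinite on $V_1\otimes V_2$, with kernel $\mathbb Cv$. The quantities $y_-,y_0,v$ depend continuously on $(\varepsilon,\delta)$. The computation above gives $y_-=y_0=1$ at $(0,0)$.

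We claim that the tensor $v$ has rank two if $\delta=0$ and $\varepsilon>0$. In this case $M=|z_1|^2\otimes M_1+|z_2|^2\otimes M_2$, where
$$M_1=2\int_{-1}^1(G_1+G_2)\,\theta''\,dm\,,\qquad M_2=\int_{-1}^1(1-m)\,\theta''\,dm$$
are real symmetric matrices. Hence $v$ is proportional to
$$e_1\otimes M_1^{-1}e_1'+\varepsilon\,e_2\otimes M_2^{-1}e_1'\,.$$
The off-diagonal entry of $\theta''$ is $\varepsilon(G_2-G_1)$. This function is odd and is positive on $(0,1)$, while $G_1+G_2$ is even. So $M_1$ is diagonal, and the off-diagonal entry of $M_2$ is $-\varepsilon\int m(G_2-G_1)\,dm\neq0$. Thus $M_1^{-1}e_1'$ is proportional to $e_1'$ and $M_2^{-1}e_1'$ is not. This proves the claim.

Fix a small rational $\varepsilon>0$, and then a small rational $\delta>0$ for which $v$ still has rank two. We can write $v=e_1\otimes\varphi e_2-e_2\otimes\varphi e_1$ with $\varphi$ invertible. In Lemma \ref{L:hodge} take $\lambda_j=z_j$, and let $\mu_1,\mu_2$ be dual to $\varphi e_1,\varphi e_2$. The form $Q$ involves only the middle block, and $Q(v)=-2$. Hence $M-y_0K_+-sQ$ is positive definite on $V_1\otimes V_2$ for a small $s>0$. Choose $y_+>y_0$ so close to $y_0$ that $M-y_+K_+-sQ$ is still positive definite and $(ii)$ holds.

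The three blocks of $\Psi-sQ$ are now positive semidefinite, the first being zero. So $(i)$ follows from Lemma \ref{L:hodge}. Finally $\xi_t=e_1\wedge e_2+tv+t^2\varphi e_1\wedge\varphi e_2$. This gives the stated values of $K_\pm(\xi_t)$, and $\Psi(\xi_t)=(y_0-y_+)t^2+O(t^4)$.
\end{proof}

Fix these data. Let $q_-:A\to B_-$ and $q_+:A\to B_+$ be the quotients by the connected abelian subvarieties tangent to $\{z_1=z_2=0\}$ and $\{z_1+\varepsilon z_2=w_1=0\}$. Then $\theta_\pm$ is the pull-back of a rational K\"ahler form on the surface $B_\pm$. Likewise $K_\pm$ is the pull-back of a volume form, whose total volume we call $\kappa_\pm$.

Multiplying the lattice of $J_1$ by an integer $h$ multiplies $\kappa_-$ by $h^4$ and $\kappa_+$ by $h^2$. We may therefore assume that $t=(\kappa_+/\kappa_-)^{1/2}$ is small enough for Lemma \ref{L:path} $(iii)$. Let $\Omega$ be the constant $(2,2)$-form such that $\int_A\Xi\wedge\Omega=\kappa_-\Xi(\xi_t)$ for all constant $(2,2)$-forms $\Xi$. It is a positive multiple of $|\lambda\mu|^2$, where $\lambda=\mu=0$ is the plane of $\xi_t$, so it is strongly positive. By the choice of $t$,
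\begin{equation}\label{e:Omega}
\int_AK_\pm\wedge\Omega=\kappa_\pm\,,\qquad\int_A\Phi\wedge\Omega<y_-\kappa_-+y_+\kappa_+\,.
\end{equation}

\subsection{A family of rational curves over $A$}

We write line bundles additively. Choose an integer $L>0$ such that the numbers $l_i=L(m_i-m_{i-1})$ are integers, and then a sufficiently divisible integer $r>0$.

The form $\Delta_j$ is the pull-back of a rational K\"ahler form on a quotient abelian surface. Let $D_j=\{s_j=0\}\subset A$ be the preimage of a smooth connected curve on that surface, chosen so that $D_j$ has class $r\Delta_j$. Since $(|z_1|^2-|u_j|^2)\wedge\Delta_j=0$, the form $|z_1|^2-|u_j|^2$ is exact on this curve, and hence on $D_j$. Lemma \ref{L:path} $(ii)$ then shows that every irreducible surface $S\subset D_j$ satisfies
\begin{equation}\label{e:partial}
\int_S\Big(\sum_{i\leq j}\Phi_i-y_-K_-\Big)\geq0\,,\qquad\int_S\Big(\sum_{i>j}\Phi_i-y_+K_+\Big)\geq0\,.
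\end{equation}

Let $\Theta_0$ and $\Theta_3$ be pull-backs of very ample bundles on $B_-$ and $B_+$, with classes $rL\theta_-$ and $rL\theta_+$. Choose line bundles $N_1,N_2,N_3$ such that the class of $N_i$ is $r$ times the slope of $\theta$ on $[m_{i-1},m_i]$, and
$$N_j-N_{j+1}\sim D_j\,,\qquad\Theta_3=\Theta_0+l_1N_1+l_2N_2+l_3N_3\,.$$
The last condition can be met by twisting all $N_i$ by one element of the divisible group $\operatorname{Pic}^0A$. The bundle $\Theta_i=\Theta_0+\sum_{j\leq i}l_jN_j$ has class $rL\theta(m_i)$. Each of $\Theta_1$, $\Theta_2$, $\Theta_0+N_1$ and $\Theta_3-N_3$ has class $rL\theta(m)$ for some $|m|<1$. As $r$ is sufficiently divisible, they are globally generated by Lefschetz's theorem.

Let $(a_i:b_i)$ be fiber coordinates on $\mathbb P(\mathcal O\oplus N_i)$, normalized so that $\operatorname{div}b_i-\operatorname{div}a_i$ is linearly equivalent to the pull-back of $N_i$. In the fiber product of these three bundles, define $X$ by
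\begin{equation}\label{e:X}
a_{j+1}b_j=s_j\,a_jb_{j+1}\,,\qquad j=1,2\,,
\end{equation}
and let $g:X\to A$ be the projection. Its fibers are chains of rational curves. On $X$, the vanishing of $a_j$ implies that of $a_{j+1}$. So $X$ is covered by the four open sets
$$X_i=\{a_j\neq0\text{ for }j\leq i\,,\ b_j\neq0\text{ for }j>i\}\,,\qquad0\leq i\leq3\,.$$
The sets $X_0$ and $X_3$ are line bundles over $A$. For $j=1,2$, the set $X_j$ is locally the hypersurface $xy=s_j$ in $A\times\mathbb C^2$, where $x=b_j/a_j$ and $y=a_{j+1}/b_{j+1}$. Since $D_j$ is smooth, $X$ is a smooth irreducible fivefold.

Let $F_i^-$ and $F_i^+$ be the divisors of $a_i$ and $b_i$ on $X$. From now on we omit $g^*$ from the notation for classes. We have
\begin{equation}\label{e:rel}
F_i^+-F_i^-\sim N_i\,,\qquad F_i^-\cap F_j^+=\emptyset\quad\text{for }i\leq j\,.
\end{equation}
The divisors $Y_-=F_1^-$ and $Y_+=F_3^+$ are sections of $g$. By \eqref{e:X} and \eqref{e:rel}, the divisors
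$$D_j^-=F_{j+1}^--F_j^-\,,\qquad D_j^+=F_j^+-F_{j+1}^+$$
are effective, and their sum is $g^*D_j$.

Put $H=\Theta_0+\sum_il_iF_i^+$. For $0\leq i\leq3$,
$$H\sim\Theta_i+\sum_{j\leq i}l_jF_j^-+\sum_{j>i}l_jF_j^+\,,$$
and the divisors in these two sums miss $X_i$. So $H$ is globally generated. The same argument applies to $H-Y_-$, using $\Theta_0+N_1$ on $X_0$, and to $H-Y_+$, using $\Theta_3-N_3$ on $X_3$. Also $H|_{Y_-}=\Theta_0$ and $H|_{Y_+}=\Theta_3$.

\begin{Lemma}\label{L:nef}
Let $c=3r^2L^3$. In the cohomology of $X$,
\begin{equation}\label{e:H3}
H^3=c\sum_i\Phi_iF_i^+=c\sum_i\Phi_iF_i^-\,.
\end{equation}
Moreover, the class $\eta=c^{-1}H^3-y_-K_-Y_--y_+K_+Y_+$ satisfies $\eta\cdot\Sigma\geq0$ for every irreducible threefold $\Sigma\subset X$.
\end{Lemma}

\begin{proof}
Let $H_i=\Theta_0+\sum_{j\leq i}l_jF_j^+$. By \eqref{e:rel}, $F_j^+F_i^+=N_jF_i^+$ for $j\leq i$. Hence $H_iF_i^+=\Theta_iF_i^+$ and $H_{i-1}F_i^+=\Theta_{i-1}F_i^+$, so that
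$$H_i^3-H_{i-1}^3=l_i\big(\Theta_{i-1}^2+\Theta_{i-1}\Theta_i+\Theta_i^2\big)F_i^+=c\,\Phi_iF_i^+\,.$$
Since $\Theta_0^3=0$, summation gives the first formula in \eqref{e:H3}. The second follows in the same way from $H\sim\Theta_3+\sum_il_iF_i^-$.

Suppose that $\Sigma$ is not contained in $F_1^+=Y_++D_1^++D_2^+$. Using the first formula and $Y_-\sim F_1^+-N_1$, we get
$$\eta=\Psi\,Y_++\sum_{j=1}^2\Big(\sum_{i\leq j}\Phi_i-y_-K_-\Big)D_j^++y_-K_-N_1\,.$$
Now $g_*(Y_+\cdot\Sigma)$ is an effective $2$-cycle on $A$, and $g_*(D_j^+\cdot\Sigma)$ is an effective $2$-cycle on $D_j$. By Lemma \ref{L:path} $(i)$ and \eqref{e:partial}, the corresponding terms are nonnegative on $\Sigma$. So is the last term, because $K_-\Theta_0=0$ and hence $K_-N_1=K_-\Theta_1/l_1$ is a product of nef classes.

If $\Sigma$ is not contained in $F_3^-=Y_-+D_1^-+D_2^-$, we argue in the same way with
$$\eta=\Psi\,Y_-+\sum_{j=1}^2\Big(\sum_{i>j}\Phi_i-y_+K_+\Big)D_j^--y_+K_+N_3$$
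and $-K_+N_3=K_+\Theta_2/l_3$.

In the remaining case $\Sigma$ lies in $F_1^+\cap F_3^-$. Then it is disjoint from $Y_-$ and $Y_+$ by \eqref{e:rel}, and $\eta\cdot\Sigma=c^{-1}H^3\cdot\Sigma\geq0$.
\end{proof}

\subsection{End of the proof}\label{SS:end}

For a sufficiently divisible $k$, the system $|kH|$ defines a morphism $f:X\to W\subset\mathbb P^N$ with connected fibers onto a normal variety \cite[Theorem 2.1.27]{La}. Put $\Lambda_\pm=f(Y_\pm)$ and $\Lambda=\Lambda_-\cup\Lambda_+$.

Since $kH-Y_\pm$ is globally generated, $f^{-1}(\Lambda_\pm)=Y_\pm$ as schemes. On $Y_\pm\cong A$, the map $f$ is $q_\pm$ followed by a finite map $B_\pm\to\Lambda_\pm$. The latter is bijective, hence birational, because $f$ has connected fibers.

Every irreducible threefold in $W$ is the image of an irreducible threefold $\Sigma\subset X$, which cannot lie in $Y_\pm$. By the push-forward formula for Segre classes \cite[Proposition 4.2 and \S4.3]{Fu},
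$$f_*(Y_\pm\cdot\Sigma)=\mult_{\Lambda_\pm}(f_*\Sigma)\,[\Lambda_\pm]\,,$$
where $\mult_{\Lambda_\pm}$ is the multiplicity at a general point of $\Lambda_\pm$. It follows that $K_\pm Y_\pm\cdot\Sigma=\kappa_\pm\mult_{\Lambda_\pm}(f_*\Sigma)$. By Lemma \ref{L:nef} and linearity, every effective $3$-cycle $C$ on $W$ satisfies
\begin{equation}\label{e:cycles}
\deg C\geq k^3c\,\big(y_-\kappa_-\mult_{\Lambda_-}C+y_+\kappa_+\mult_{\Lambda_+}C\big)\,.
\end{equation}

Now let $T=f_*g^*\Omega$. It is a strongly positive closed current of bidimension $(3,3)$ supported on $W$. Each $F_i^+$ has degree one on the fibers of $g$. So \eqref{e:H3}, \eqref{e:Omega} and \eqref{e:cycles} give
\begin{equation}\label{e:gap}
\|T\|=k^3c\int_A\Phi\wedge\Omega<k^3c\,(y_-\kappa_-+y_+\kappa_+)\leq\sigma_3(\Lambda,W)\,.
\end{equation}
We claim that $T$ has the following property:
\begin{equation}\label{e:lam}
\parbox{0.82\textwidth}{near each $x\in\Lambda$ one has $T=\int[C_a]\,d\mu(a)$, where $\mu$ is a probability measure and the $C_a$ are effective analytic $3$-cycles in $W$ passing through $x$.}
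\end{equation}

Let $x\in\Lambda_\pm$ correspond to $o\in B_\pm$, and let $\mathcal B$ be a small ball around $o$. Since $K_\pm(\xi_t)\neq0$, the plane of $\xi_t$ is transverse to the fibers of $q_\pm$. Its translates foliate $q_\pm^{-1}(\mathcal B)$ by sections $S_a$, indexed by $a\in q_\pm^{-1}(o)$. On this open set $\Omega=\int[S_a]\,d\mu(a)$, where $\mu$ is the restriction of $\Omega$ to $q_\pm^{-1}(o)$. By \eqref{e:Omega}, $\mu$ has mass one.

It follows that $g^*\Omega=\int[g^{-1}(S_a)]\,d\mu(a)$ over $q_\pm^{-1}(\mathcal B)$. Indeed, this is clear where $g$ is a submersion, and neither side charges the nodes of the fibers. The threefold $g^{-1}(S_a)$ meets $f^{-1}(x)\subset Y_\pm$ in exactly one point. So, over a small neighborhood of $x$ that does not depend on $a$, its direct image under $f$ is an effective analytic $3$-cycle through $x$. This proves \eqref{e:lam}.

By \eqref{e:lam}, $\nu(T,x)\geq1$ on $\Lambda$. Together with \eqref{e:gap}, this proves Theorem \ref{T:example}.\qed

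\section{Proof of Theorem \ref{T:transfer}}\label{S:transfer}

Consider finite systems of equations $\ell_1\ell_2=\ell_3\ell_4$ on a projective space, where the $\ell_i$ are linear forms. We call such a system \emph{admissible} for a finite set $F$ if none of its linear forms vanishes at a point of $F$.

\begin{Lemma}\label{L:root}
Let $W\subset\mathbb P^N$ be an irreducible variety, and let $F$ be a finite set of normal points of $W$. Suppose that $W$ lies in the zero set $\widehat W$ of a system admissible for $F$. Then there are an irreducible variety $W'\subset\mathbb P^{N'}$, a system with zero set $\widehat W'\supset W'$, and a morphism $\pi:\widehat W'\to\widehat W$ given by quadrics without common zeros on $\widehat W'$, such that:

(i) $\pi(W')=W$, and $W'\to W$ is \'etale at every point of $F'=W'\cap\pi^{-1}(F)$;

(ii) the new system is admissible for $F'$.
\end{Lemma}

\begin{proof}
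Choose general coordinates $x_0,\dots,x_N$. For each form $\ell=\sum_jc_{\ell,j}x_j$ in the given system, the terms $c_{\ell,j}x_j$ and the partial sums $\sum_{j\leq k}c_{\ell,j}x_j$ are then nonzero at every point of $F$. Indeed, each of these finitely many conditions is Zariski open, and each holds for a basis that contains $\ell$ in a suitable position.

Let $\mathbb P^{N'}$ have coordinates $u_0,\dots,u_N$ and $v_{\ell,k}$, $1\leq k\leq N$, and put $v_{\ell,0}=\sqrt{c_{\ell,0}}\,u_0$. Let $P\subset\mathbb P^{N'}$ be defined by
\begin{equation}\label{e:pyth}
(v_{\ell,k}-v_{\ell,k-1})(v_{\ell,k}+v_{\ell,k-1})=(c_{\ell,k}u_k)\,u_k\,,\qquad1\leq k\leq N\,.
\end{equation}
Equivalently, $v_{\ell,k}^2=\sum_{j\leq k}c_{\ell,j}u_j^2$. So $\pi=[u_0^2:\dots:u_N^2]$ is a finite surjective morphism $P\to\mathbb P^N$. It is \'etale over $F$, where it extracts square roots of nonvanishing functions.

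Let $W'$ be an irreducible component of $\pi^{-1}(W)$ that maps onto $W$. The set $\pi^{-1}(W)$ is normal at the points over $F$, so it coincides with $W'$ near $F'$. This gives $(i)$.

Since $v_{\ell,N}^2=\pi^*\ell$ and $W'$ is irreducible, each given equation $\ell_1\ell_2=\ell_3\ell_4$ yields an equation
\begin{equation}\label{e:sign}
v_{\ell_1,N}\,v_{\ell_2,N}=\pm\,v_{\ell_3,N}\,v_{\ell_4,N}
\end{equation}
that holds on $W'$ with a fixed sign. Let the new system consist of \eqref{e:pyth} and \eqref{e:sign}. Squaring \eqref{e:sign} shows that $\pi(\widehat W')\subset\widehat W$. All $u_k$ and $v_{\ell,k}$ are nonzero on $F'$. The two factors on the left of \eqref{e:pyth} are nonzero there as well, since their product is. This gives $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:transfer}]
Let $F$ contain one point of each component of $\Lambda$. Suppose that $W$ is cut out by forms of degree $d$. Re-embed it by the monomials $y_a$ of degree $d$ in general coordinates, which do not vanish on $F$. This multiplies $\sigma_p(\Lambda,W)$ by $d^p$.

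The Veronese variety is cut out by binomials $y_ay_b=y_{a'}y_{b'}$, and $W$ is cut out in it by linear equations $\lambda=0$. Fix one of the monomials, $y_0$. Each equation $\lambda=0$ is equivalent to the equations $(y_0+\lambda)y_a=y_0y_a$ for all $a$, and $y_0+\lambda$ does not vanish on $F$. We may therefore assume that $d=1$ and that $W$ is exactly the zero set of an admissible system.

Put $\sigma=\sigma_p(\Lambda,W)$, which is finite since $p\leq\dim W$. Choose $e=2^s\geq2\sigma$ and apply Lemma \ref{L:root} $s$ times. This is possible because $W'$ is normal along $F'$ at each stage. We obtain $W'\subset\widehat W'\subset\mathbb P^n$, with $\widehat W'$ cut out by quadrics, and a finite morphism $\pi:\widehat W'\to W$ with $\pi^*\mathcal O(1)=\mathcal O(e)$. Its restriction to $W'$ is \'etale, of degree $\rho$ say, over a Zariski open set $U\supset F$. This proves $(i)$.

Let $C$ be an effective $p$-cycle on $\mathbb P^n$ with multiplicity at least $m$ along $\Lambda'$. Write $C=C_1+C_2$, where $C_1$ is supported on $\widehat W'$ and no component of $C_2$ lies in $\widehat W'$. Some quadric contains $\widehat W'$ and no component of $C_2$. Intersecting $C_2$ with it gives
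\begin{equation}\label{e:bez}
\sum_\Gamma\mult_\Gamma C_2\cdot\deg\Gamma\leq2\deg C_2\,,
\end{equation}
where $\Gamma$ runs over the components of $\Lambda'$.

Fix a component $\Lambda_i$ of $\Lambda$. For each $\Gamma$ lying over it, let $\rho_\Gamma$ be the degree of $\Gamma\to\Lambda_i$. Then $\sum\rho_\Gamma=\rho$ and $\rho_\Gamma\leq e^{p-1}\deg\Gamma$. Under a finite map, the multiplicity of the direct image at a point is at least the sum of the multiplicities at its preimages. So \eqref{e:bez} gives
$$\mult_{\Lambda_i}\pi_*C_1\geq\sum\rho_\Gamma\,(m-\mult_\Gamma C_2)\geq\rho m-2e^{p-1}\deg C_2\,.$$
The cycle $\pi_*C_1$ lies on $W$ and has degree $e^p\deg C_1$. By the definition of $\sigma$ and the choice of $e$,
$$e^p\deg C_1\geq\sigma\rho m-2\sigma e^{p-1}\deg C_2\geq\sigma\rho m-e^p\deg C_2\,.$$
Hence $\sigma_p(\Lambda',\mathbb P^n)\geq\rho e^{-p}\sigma$.

Conversely, let $C$ be an effective $p$-cycle on $W$. We may discard its components that miss $U$, since they contain no component of $\Lambda$. The closure of the preimage of $C|_U$ in $W'$ has degree $\rho e^{-p}\deg C$, and it has the same multiplicities as $C$ over $U$. This gives the opposite inequality.
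\end{proof}

\section{Proofs of Theorem \ref{T:main} and Corollary \ref{C:blowup}}\label{S:main}

\subsection{Proof of Theorem \ref{T:main}}

We pass from subvarieties to finite sets by the usual differentiation argument.

\begin{Lemma}\label{L:finite}
Let $\Lambda\subset\mathbb P^n$ be an algebraic set, let $p<n$, and let $r\geq1$ be an integer. There is a finite set $Z\subset\Lambda$ such that every effective $p$-cycle $C$ satisfies
$$\min_{z\in Z}\mult_zC\leq\min_{x\in\Lambda}\mult_xC+\frac{\deg C}r\,.$$
Consequently, if $\tau_p(\Lambda)<\sigma_p(\Lambda)$, then $\tau_p(Z)<\sigma_p(Z)$ for some finite $Z\subset\Lambda$.
\end{Lemma}

\begin{proof}
We may assume that $\Lambda$ is irreducible, of dimension $k\geq1$. Let $Z$ be its intersection with $k$ general hypersurfaces of degree $r$. It consists of $r^k\deg\Lambda$ points.

Given $C$, choose $x\in\Lambda$ where its multiplicity takes the least value $m$. The cone over $C$ with a general linear vertex of dimension $n-p-2$ is the divisor of a form of degree $\deg C$. This form has order exactly $m$ at $x$, and order at least $\mult_zC$ at each $z\in Z$. One of its derivatives $R$ of order $m$ is nonzero at $x$. It has order at least $\mult_zC-m$ at each $z\in Z$.

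Intersect $\Lambda$ with $\{R=0\}$ and with $k-1$ general members of the linear system spanned by the chosen hypersurfaces. The intersection is finite, and B\'ezout's theorem gives
$$r^k\deg\Lambda\cdot\Big(\min_{z\in Z}\mult_zC-m\Big)\leq r^{k-1}\deg\Lambda\cdot\deg C\,.$$
This is the first assertion. It implies $\sigma_p(Z)^{-1}\leq\sigma_p(\Lambda)^{-1}+r^{-1}$. Since $\tau_p(Z)\leq\tau_p(\Lambda)$, the second assertion follows on taking $r$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $f:X\to W$, $\Lambda$ and $T=f_*g^*\Omega$ be as in Section \ref{SS:end}. Apply Theorem \ref{T:transfer} with $p=3$ to obtain $\pi:W'\to W$, $U$ and $\Lambda'\subset\mathbb P^{n_0}$.

The variety $X\times_W\pi^{-1}(U)$ is \'etale over $f^{-1}(U)$, hence smooth. Let $X'$ be a resolution of its closure in $X\times_WW'$ that is an isomorphism over it. Denote by $\chi:X'\to X$ and $f':X'\to W'$ the projections, and put
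$$T'=f'_*\chi^*g^*\Omega\,.$$
This is a strongly positive closed current of bidimension $(3,3)$ on $\mathbb P^{n_0}$. The map $\chi$ has degree $\deg\pi$, and $\pi^*\mathcal O(d)\cong\mathcal O(e)$. So \eqref{e:gap} and Theorem \ref{T:transfer} $(ii)$ give
$$\|T'\|=(\deg\pi)(d/e)^3\,\|T\|<(\deg\pi)(d/e)^3\,\sigma_3(\Lambda,W)=\sigma_3(\Lambda',\mathbb P^{n_0})\,.$$
Over $U$ the map $\pi$ is a local isomorphism, under which $T'$ corresponds to $T$. Hence $T'$ has property \eqref{e:lam} at the points of $\pi^{-1}(\Lambda\cap U)$, and its Lelong numbers there are at least $1$. By upper semicontinuity, $\nu(T',\cdot)\geq1$ on all of $\Lambda'$. Thus $\tau_3(\Lambda')<\sigma_3(\Lambda')$. Lemma \ref{L:finite} now proves the theorem for $(n,p)=(n_0,3)$.

Put $q_0=n_0-3$. It remains to pass from $(n,p)$ to $(n+1,p)$ and to $(n+1,p+1)$. Let $Z\subset\mathbb P^n$ be finite with $\tau_p(Z)<\sigma_p(Z)$, and view $\mathbb P^n$ as a hyperplane in $\mathbb P^{n+1}$. Projection onto it from a general point fixes $Z$, preserves the degree of a $p$-cycle, and does not lower its multiplicities. So $\sigma_p(Z)$ is the same in both spaces, while $\tau_p(Z)$ cannot increase. This settles $(n+1,p)$.

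Next fix $o\in\mathbb P^{n+1}\setminus\mathbb P^n$, and let $\widetilde Z$ be the union of the lines joining $o$ to $Z$. Pull a current on $\mathbb P^n$ back to the blow-up of $o$, which is a $\mathbb P^1$-bundle over $\mathbb P^n$, and push it down to $\mathbb P^{n+1}$. This preserves the mass, and it preserves Lelong numbers along the lines through $o$, away from $o$. Hence $\tau_{p+1}(\widetilde Z)\leq\tau_p(Z)$. On the other hand, a general hyperplane meets $\widetilde Z$ in a set projectively equivalent to $Z$. Intersecting cycles with it gives $\sigma_{p+1}(\widetilde Z)\geq\sigma_p(Z)$. Lemma \ref{L:finite} then settles $(n+1,p+1)$.

For the second formulation of the theorem, take $T$ with $\nu(T,\cdot)\geq1$ on $Z$ and $\|T\|<\sigma_p(Z)$. Put $\alpha=1/\|T\|$ and $\beta=1/\sigma_p(Z)$, and normalize $T$.
\end{proof}

\subsection{Proof of Corollary \ref{C:blowup}}\label{SS:blowup}

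Blow up the set $Z$ of Theorem \ref{T:main}. Let $h$ be the class of a general $p$-plane, and let $h_z$ be the class of a $p$-plane in the exceptional divisor over $z$. The strict transform of a positive closed current $T$, that is, the trivial extension of its lift, has class
$$\|T\|\,h-\sum_{z\in Z}\nu(T,z)\,h_z\,.$$
Every $p$-dimensional subvariety of the exceptional divisor over $z$ has class a positive multiple of $h_z$. Hence every effective class $dh-\sum m_zh_z$ satisfies
$$d\geq\sigma_p(Z)\min_zm_z\,,$$
and this condition is closed.

Choose a rational number $d$ with $\tau_p(Z)<d<\sigma_p(Z)$. Then $dh-\sum h_z$ is not pseudoeffective. There is a strongly positive closed current $T$ with $\|T\|<d$ and $\nu(T,\cdot)\geq1$ on $Z$. Adding nonnegative multiples of $p$-planes to its strict transform gives a strongly positive closed current in the class $dh-\sum h_z$. It remains to clear the denominator of $d$.\qed

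\subsection{Remarks}

Some restriction on $p$ and $n-p$ is necessary in Theorem \ref{T:main}, since $\tau_p(Z)=\sigma_p(Z)$ for all finite $Z$ when $p=1$ or $p=n-1$. For $p=n-1$ this follows from \cite{D92}, as recalled in the introduction. For $p=1$, the strict transform of $T$ on the blow-up of $Z$ is nonnegative on every ample class. By Kleiman's duality \cite[Proposition 1.4.28]{La} its class is pseudoeffective, and the inequality in Section \ref{SS:blowup} applies.

The condition $p\geq3$ enters through Lemma \ref{L:nef}. There a threefold is cut by a divisor to produce a surface, and surfaces are the smallest cycles to which Lemma \ref{L:hodge} applies. The large codimension enters only through Theorem \ref{T:transfer}, since the current of Theorem \ref{T:example} comes from a form of bidegree $(2,2)$ on a fivefold. We do not know whether $\tau_2(Z)=\sigma_2(Z)$ for all finite $Z$, nor whether a gap can occur on $\mathbb P^n$ in codimension two.

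\end{document}
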